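\documentclass[10pt,a4paper]{article}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{itheo}{Theorem}
\renewcommand{\theitheo}{\Alph{itheo}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Fbar}{\overline{\F}_p}
\newcommand{\eps}{\varepsilon}
\newcommand{\half}{\tfrac12}
\newcommand{\qq}{\mathsf{q}}
\newcommand{\En}{\mathsf{E}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\disc}{disc}

\title{Ordinary isogeny classes on general hypersurfaces\\ in a power of the modular curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

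\begin{document}
\maketitle

\paragraph{Abstract --}
Shankar and Tsimerman have predicted that, over $\Fbar$, a non-special
hypersurface in a power $X(1)^n$ of the modular curve meets every ordinary
isogeny class. They constructed one hypersurface which does. We prove their
prediction for a general hypersurface of any degree $D\geq 3$, and for a general
member of any ample linear system, provided that $n$ is large in terms of the
degree.

The proof shows that isogeny classes do not concentrate on projective images of
subfields. It then uses a sum-product argument to bound families of polynomials
having no zero on a product of such sets.

\medskip
\noindent{\it 2020 Math.\ Subj.\ Classification:} 11G18, 11G20, 14K02, 11B30, 03C20.

\section*{Introduction}

Let $p$ be a prime and let $X(1)=\P^1$ be the $j$-line over $\Fbar$. Given
elliptic curves $E_1,\dots,E_n$ over $\Fbar$, the \emph{isogeny class} of
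$(E_1,\dots,E_n)$ is the set of points $(j(E'_1),\dots,j(E'_n))\in X(1)^n$ with
$E'_i$ isogenous to $E_i$ for all $i$. It is called \emph{ordinary} if all the
$E_i$ are. We are interested in the following question: given a hypersurface
$V\subset X(1)^n$, does $V$ meet every ordinary isogeny class?

Questions of this kind grew out of the problem of finding an abelian variety
isogenous to no Jacobian. Over $\overline{\Q}$ such abelian varieties exist, by
work of Chai and Oort \cite{CO} and Tsimerman \cite{Tsi}. Over $\Fbar$, Shankar
and Tsimerman expect the opposite behaviour for subvarieties of small
codimension. They conjecture that a generically ordinary subvariety of
$\mathcal{A}_g$ with large monodromy, whose dimension is at least half that of
$\mathcal{A}_g$, contains infinitely many points of each ordinary isogeny class
\cite[Conj.\,2.1]{ST}. They also point out that their analysis carries over to
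$X(1)^n$, see \cite[\S4]{ST}.

As evidence, and in answer to a question of Chai and Oort, they produce a
hypersurface of $X(1)^{270}$ which meets every isogeny class
\cite[Thm.\,4.1]{ST}. Apart from supersingular components, it is a union of
$2^{90}$ translates of
\[\sum_{i=1}^{45}(a_ib_i+c_i)(a'_ib'_i+c'_i)=0.\]
This equation is designed for sum-product estimates: each variable occurs once,
so that the terms can be handled separately. To our knowledge, the literature
contains no result for a hypersurface without such a structure. The theorems of
Asvin~G. \cite{Asv} and of Asvin, He and Shankar \cite{AHS} concern isogenies
between two subvarieties of complementary dimensions, and so do not apply to a
hypersurface and a point.

\paragraph{}
In this article, we prove the prediction for general hypersurfaces in
sufficiently many variables.

\begin{itheo}\label{itheo.degree}
For every $D\geq 3$ there is an integer $n_0(D)$, independent of $p$, with the
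following property. For $n\geq n_0(D)$, there is a dense Zariski open set
$\mathcal{U}$ of forms of degree $D$ in $n$ variables such that, if
$f\in\Fbar[j_1,\dots,j_n]$ has its leading form in $\mathcal{U}$, the
hypersurface $f=0$ contains infinitely many points of every ordinary isogeny
class.
\end{itheo}

\begin{itheo}\label{itheo.multi}
For every $d\geq 1$ there is an integer $n_1(d)$, independent of $p$, with the
following property. Let $n\geq n_1(d)$ and $1\leq d_1,\dots,d_n\leq d$. Then
every hypersurface in a dense Zariski open subset of the linear system
$|\mathcal{O}(d_1,\dots,d_n)|$ on $X(1)^n$ contains infinitely many points of
every ordinary isogeny class.
\end{itheo}

The open sets do not depend on the isogeny class. They are given by rank
conditions on the coefficients (see section \ref{sec.appli}). The word
``ordinary'' cannot be removed, because the class of a tuple of supersingular
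curves is finite. We do not obtain the whole conjecture: the theorems say nothing
about small $n$, about hypersurfaces outside these open sets, about higher
codimension, or about $\mathcal{A}_g$.

\paragraph{}
We now describe the proof and the organisation of the paper. Over a field with
$Q$ elements, an ordinary isogeny class of elliptic curves has about $Q^{1/2}$
members. This is also the size of a subfield of index $2$, for which sum-product
estimates fail. In section \ref{sec.classes}, we use Hecke correspondences to
show that isogeny classes are far from subfields in every projective coordinate
(see Theorem \ref{theo.classes}).

\begin{itheo}\label{itheo.classes}
Let $E_1,\dots,E_n$ be ordinary elliptic curves over $\F_q$. For infinitely many
powers $Q$ of $q$, there are sets $S_i\subset\F_Q$ of $j$-invariants of curves
isogenous to $E_i$ such that
\[|S_i|=Q^{1/2+o(1)}\qquad\text{and}\qquad
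\big|S_i\cap\gamma(\P^1(F'))\big|\leq Q^{3/7}\]
for all proper subfields $F'\subset\F_Q$ and all $\gamma\in\PGL_2(\F_Q)$.
\end{itheo}

The rest of the argument uses only these two properties. Suppose that $f$ has no
zero on $S_1\times\dots\times S_n$. Specialising most of the variables gives a
large family of polynomials, in the remaining ones, which have no zero on a
smaller product. A second moment estimate shows that suitable affine spaces of
dimension $r+1$ contain at most $Q^{r/2+2+o(1)}$ such polynomials (Proposition
\ref{prop.upper}). On the other hand, if the coefficients of our family are
algebraically independent, it has on average $Q^{1/2}$ members per dimension.
There is no contradiction yet. The main point is that specialising one more
variable, at a generic point of $S_i$, raises the exponent from $\half-\eps$ to
$\half+\eps$ in a given direction (Proposition \ref{prop.slice}). We obtain this
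gain in many directions at once.

The sum-product estimate behind the gain is proved in section \ref{sec.energy}.
To keep track of the sizes of fibres we use Hrushovski's coarse dimension, which
is recalled in section \ref{sec.coarse}. Section \ref{sec.zeros} contains the two
results on zeros of polynomials (Theorems \ref{theo.degree} and
\ref{theo.multi}), and Theorems \ref{itheo.degree} and \ref{itheo.multi} are
deduced in section \ref{sec.appli}.

\numberwithin{equation}{section}
\section{Isogeny classes and subfields}\label{sec.classes}

\begin{center}
\emph{In the whole article, $\F_q$ is a finite field of arbitrary characteristic $p$.}
\end{center}

\begin{defi}\label{defi.adm}
Let $(F_\nu)_\nu$ be a sequence of finite extensions of $\F_q$ whose orders
$Q_\nu$ tend to infinity. A sequence of subsets $S_\nu\subset F_\nu$ is
\emph{admissible} if $\log|S_\nu|/\log Q_\nu\to\half$ and if
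\[\big|S_\nu\cap\gamma(\P^1(F'))\big|\leq Q_\nu^{3/7}\]
for all large $\nu$, all proper subfields $F'\subset F_\nu$ and all
$\gamma\in\PGL_2(F_\nu)$.
\end{defi}

\subsection{The sets $T_r(E)$}

Let $E$ be an ordinary elliptic curve over $\F_q$, with Frobenius
$\alpha=q^{1/2}e^{i\theta}$. No power of $\alpha$ is real, so $\theta/\pi$ is
irrational. For $r\geq1$, put $Q=q^r$ and $\mathcal{O}_r=\Z[\alpha^r]$. This is an
order in the fixed imaginary quadratic field $\Q(\alpha)$, and
\begin{equation}\label{eq.disc}
|\disc\mathcal{O}_r|=4Q\sin^2(r\theta).
\end{equation}
Consider the elliptic curves over $\F_Q$ which are $\F_Q$-isogenous to $E$ and
have endomorphism ring $\mathcal{O}_r$. Their $\F_Q$-isomorphism classes form a
nonempty principal homogeneous space under $\Pic(\mathcal{O}_r)$, and an
invertible ideal of prime norm $\ell$ acts by an isogeny of degree $\ell$ (see
\cite[Thms.\,4.2 and 4.5]{Wat}). Every homomorphism between two $\F_Q$-isogenous
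ordinary curves is defined over $\F_Q$, so these classes have distinct
$j$-invariants. We denote by $T_r(E)\subset\F_Q$ the set of these $j$-invariants.

\begin{theo}\label{theo.classes}
Let $E_1,\dots,E_n$ be ordinary elliptic curves over $\F_q$. There is an infinite
set of integers $r$ along which the $n$ sequences $T_r(E_i)\subset\F_{q^r}$ are
all admissible.
\end{theo}

The statement on cardinalities is essentially contained in \cite[\S3]{ST}. For
the statement on subfields, we need a lemma on modular curves.

\subsection{Rigidity of modular correspondences}

Let $N=\ell\ell'$, where $\ell,\ell'\geq5$ are distinct primes other than $p$, and
let $Z_N\subset\P^1\times\P^1$ be the curve defined over $\F_p$ by the modular
polynomial of level $N$. We use the following classical facts (see
\cite{Igu,KM}). The curve $Z_N$ is geometrically irreducible of bidegree
$(\psi,\psi)$, where $\psi=(\ell+1)(\ell'+1)$, and its normalisation is
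$(j,j'):X_0(N)\to Z_N$. The ramification indices of $j$ at the four cusps are
$1,\ell,\ell',N$. At the unramified cusp there is a formal parameter $\qq$ with
$j=j(\qq)$ and $j'=j(\qq^N)$. At a noncuspidal point $(E,G)$, the ramification
index of $j$ is $[\Aut(E):\Aut(E,G)]\leq12$.

\begin{lemm}\label{lemm.rigid}
If $\mu\in\PGL_2(\Fbar)$ and $\mu\times\mu$ preserves $Z_N$, then $\mu$ is the
identity.
\end{lemm}

\begin{proof}
The map $\mu\times\mu$ lifts to an automorphism $\tilde\mu$ of $X_0(N)$ with
$j\tilde\mu=\mu j$ and $j'\tilde\mu=\mu j'$. Thus $j$ has the same ramification
indices above $x$ and above $\mu(x)$. As $N>12$, we get $\mu(\infty)=\infty$.

An automorphism $u\neq\pm1$ of an elliptic curve $E$ is not a scalar on $E[\ell]$,
since $\Z[u]$ is a maximal order. It therefore moves some cyclic subgroup of order
$N$. If $p\geq5$, it follows that $0$ is the only finite point above which the
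index $3$ occurs, and that $1728$ is the only one above which the index $2$
occurs. Then $\mu$ has three fixed points, and we are done.

If $p\leq3$, the only finite branch point is $0$, so $\mu(x)=ax$ for some $a$. The
automorphism $\tilde\mu$ fixes the unramified cusp and sends $\qq$ to a series
$g(\qq)=c\qq+\cdots$ with $c\neq0$. We have
\[j(g(\qq))=a\,j(\qq)\qquad\text{and}\qquad
j(g(\qq)^N)=a\,j(\qq^N)=j(g(\qq^N)),\]
so that $g(\qq)^N=g(\qq^N)$. If $g=c\qq(1+b\qq^e+\cdots)$ with $b\neq0$ and
$e\geq1$, the coefficient of $\qq^{N+e}$ would be $c^NNb\neq0$ on the left and $0$
on the right. Hence $g=c\qq$ and $j(c\qq)=a\,j(\qq)$. In characteristic $2$ or $3$
we have $j(\qq)=\qq^{-1}\prod_{i\geq1}(1-\qq^i)^{-24}$. This is
$\qq^{-1}(1+\qq^8+\cdots)$ if $p=2$, and $\qq^{-1}(1-\qq^3+\cdots)$ if $p=3$.
Therefore $a=c^{-1}$, and $c^8=1$ or $c^3=1$ respectively. In both cases $a=c=1$.
\end{proof}

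\subsection{Proof of Theorem \ref{theo.classes}}

Let $\theta_i$ be the Frobenius angle of $E_i$. The multiples of $\theta_i$ are
equidistributed modulo $\pi$, so the integers $r$ with $|\sin r\theta_i|<1/(2n)$
have density at most $1/(2n)$. Hence infinitely many $r$ satisfy
$|\sin r\theta_i|\geq1/(2n)$ for all $i$, and we let $r$ run through these. Fix
$i$, and write $E=E_i$ and $T=T_r(E)$. By \eqref{eq.disc}, the conductor of
$\mathcal{O}_r$ has order of magnitude $Q^{1/2}$. The class number formula for
orders \cite[Thm.\,7.24]{Cox} gives $|T|=Q^{1/2+o(1)}$.

We have to bound $A=T\cap\gamma(\P^1(F'))$. If $[\F_Q:F']\geq3$, then
$|A|\leq Q^{1/3}+1$. Assume now that $[\F_Q:F']=2$, and let $\varphi$ be the
nontrivial automorphism of $\F_Q/F'$. Every $x\in A$ satisfies
$\varphi(x)=\mu(x)$, where $\mu=\varphi(\gamma)\gamma^{-1}$.

If $\mu$ is the identity, an element of $A$ is the $j$-invariant of an ordinary
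curve over $F'$ with endomorphism ring $\mathcal{O}_r$. The Frobenius of this curve
lies in $\mathcal{O}_r\smallsetminus\Z$ and has norm $Q^{1/2}$, whence
$|\disc\mathcal{O}_r|\leq4Q^{1/2}$. By \eqref{eq.disc}, $A$ is empty for large $r$.

Suppose that $\mu$ is not the identity, and put $L=Q^{1/12}$. Let $\mathcal{L}$ be
the set of primes $\ell\neq p$ in $[5,L]$ which split in $\Q(\alpha)$ and do not
divide the conductor of $\mathcal{O}_r$. The conductor has $O(\log Q)$ prime
factors, so $|\mathcal{L}|=Q^{1/12+o(1)}$. For each $\ell\in\mathcal{L}$, choose an
ideal $\mathfrak{l}\subset\mathcal{O}_r$ of norm $\ell$; it acts on $T$ by a
permutation. For $x\in T$, let $w(x)$ be the number of $\ell\in\mathcal{L}$ such
that $\mathfrak{l}\cdot x\in A$. Then $\sum_x w(x)=|\mathcal{L}||A|$.

Let $\ell\neq\ell'$ be in $\mathcal{L}$. The point
$(\mathfrak{l}\cdot x,\mathfrak{l}'\cdot x)$ determines $x$ and lies on
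$Z_{\ell\ell'}$. If its two coordinates are in $A$, applying $\varphi$ shows that
it also lies on $(\mu\times\mu)^{-1}Z_{\ell\ell'}$. By Lemma \ref{lemm.rigid},
these two irreducible curves are distinct, so they have at most
$2\psi^2\leq2(L+1)^4$ common points. The Cauchy--Schwarz inequality now gives
\[|\mathcal{L}|^2|A|^2\leq|T|\sum_{x\in T}w(x)^2
\leq|T|\left(|\mathcal{L}||A|+2|\mathcal{L}|^2(L+1)^4\right).\]
Hence $|A|\ll|T|/|\mathcal{L}|+L^2|T|^{1/2}=Q^{5/12+o(1)}$, uniformly in $\gamma$.
Since $5/12<3/7$, the theorem follows. \qed

\section{Additive energy of dilates}\label{sec.energy}

For subsets $X,Y$ of a finite field, let $\En(X,Y)$ be the number of solutions of
$x+y=x'+y'$ with $x,x'\in X$ and $y,y'\in Y$. Estimates of the following type go
back to Bourgain, Katz and Tao \cite{BKT}; for arbitrary finite fields, see
Bourgain and Glibichuk \cite{BG}. We give a proof, along the usual lines, of the
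precise form that we need.

\begin{prop}\label{prop.energy}
There is an absolute constant $\eta\in(0,1)$ such that the following holds for
every finite field $F$ of large enough order $Q$. Let $X,Y\subset F$ have at most
$Q^{1/2+\eta}$ elements. Let $\Lambda\subset F^\times$ have at least
$Q^{1/2-\eta}$ elements, and assume that $|\Lambda\cap cF'|\leq Q^{3/7}$ for all
$c\in F^\times$ and all proper subfields $F'$. Then
$\En(X,\lambda Y)\leq Q^{3/2-\eta}$ for some $\lambda\in\Lambda$.
\end{prop}

\begin{proof}
Assume the contrary. We write $a\lesssim b$ for $a\leq Q^{O(\eta)}b$. Only finitely
many implied constants will occur, all absolute, and $\eta$ is chosen small in
terms of them. For $A,A'\subset F$, write $A\sim A'$ if $|A|,|A'|\gtrsim Q^{1/2}$
and $|A+A'|\lesssim Q^{1/2}$. The Pl\"unnecke--Ruzsa inequality \cite[\S6.5]{TV}
states that
\begin{equation}\label{eq.PR}
|A+U|\leq\kappa|A|\quad\Longrightarrow\quad|aU-bU|\leq\kappa^{a+b}|A|,
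\end{equation}
where $aU$ is here the $a$-fold sumset. Taking for $U$ a union of two sets, we see
that $\sim$ is transitive, at the cost of larger constants. In particular,
$A\sim A'$ implies $A\sim A$.

Since $\En(X,\lambda Y)\leq|X||Y|\min(|X|,|Y|)$, we have $|X|,|Y|\gtrsim Q^{1/2}$.
The Balog--Szemer\'edi--Gowers theorem \cite[\S2.5]{TV} provides, for each
$\lambda\in\Lambda$, subsets $X_\lambda\subset X$ and $Y_\lambda\subset Y$ with
$X_\lambda\sim\lambda Y_\lambda$. The sets $X_\lambda\times Y_\lambda$ have density
$\gtrsim1$ in $X\times Y$. By the Cauchy--Schwarz inequality, there are
$\lambda_0\in\Lambda$ and $\Lambda_1\subset\Lambda$ with
$|\Lambda_1|\gtrsim Q^{1/2}$ such that $X_\lambda\cap X_{\lambda_0}$ and
$Y_\lambda\cap Y_{\lambda_0}$ have $\gtrsim Q^{1/2}$ elements for all
$\lambda\in\Lambda_1$. For such $\lambda$,
\[\lambda_0Y_{\lambda_0}\sim X_{\lambda_0}\sim X_\lambda\cap X_{\lambda_0}
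\sim X_\lambda\sim\lambda Y_\lambda\sim\lambda(Y_\lambda\cap Y_{\lambda_0})
\sim\lambda Y_{\lambda_0}.\]
Put $A=\lambda_0Y_{\lambda_0}$ and $B=\lambda_0^{-1}\Lambda_1$, and call
$\xi\in F$ \emph{good} if $|A+\xi A|\lesssim Q^{1/2}$. The elements of
$B\cup\{0,1\}$ are good. Sums and differences of good elements $\xi,\xi'$ are good,
by \eqref{eq.PR} with $U=A\cup\xi A\cup\xi'A$. So are products and quotients, by
transitivity of $\sim$.

There are $\lesssim Q^{1/2}$ good elements. Indeed, a good $\xi\neq0$ has
$\En(A,\xi A)\geq|A|^4/|A+\xi A|\gtrsim Q^{3/2}$, whereas
$\sum_{\xi\neq0}\big(\En(A,\xi A)-|A|^2\big)\leq|A|^4\lesssim Q^2$.

Let $R$ be the set of quotients $(b_1-b_2)/(b_3-b_4)$ with $b_i\in B$ and
$b_3\neq b_4$, and let $\xi\in B\cup(R+R)\cup RR$. The set $B+\xi B$ consists of
good elements, so it has fewer than $|B|^2$ elements. Two pairs $(b,b')$ therefore
give the same value $b+\xi b'$, which means that $\xi\in R$. Thus $R$ is a subfield
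containing $B$. It is proper because its elements are good. But then
$|\Lambda\cap\lambda_0R|\geq|\Lambda_1|>Q^{3/7}$, a contradiction.
\end{proof}

From now on we fix the absolute constants
\begin{equation}\label{eq.const}
\eps=\eta/5\qquad\text{and}\qquad m=\lceil5/\eps^2\rceil.
\end{equation}

\section{Coarse dimension}\label{sec.coarse}

\subsection{Definition and properties}\label{subsec.coarse}

Let $S_{1,\nu},\dots,S_{n,\nu}\subset F_\nu$ be admissible sequences. Fix a
nonprincipal ultrafilter on the set of indices $\nu$. Let $K$ be the ultraproduct
of the fields $F_\nu$, and $S_i\subset K$ that of the sets $S_{i,\nu}$. If
$X\subset K^r$ is the ultraproduct of sets $X_\nu$, we put
\[\delta(X)=\lim\frac{\log|X_\nu|}{\log Q_\nu},\]
the limit being taken along the ultrafilter. Thus $\delta(K)=1$ and
$\delta(S_i)=\half$.

We use the formalism of Hrushovski \cite[\S2]{Hru}, as presented in
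\cite[\S2.1]{BB}. We regard $K$ as a structure in a countable language containing
the ring operations, the elements of $\F_q$ and the sets $S_i$. For a finite tuple
$a$ and a countable set $C\subset K$, let $\delta(a/C)$ be the infimum of
$\delta(X)$ over the $C$-definable sets $X$ containing $a$. It does not increase
when $C$ grows, and it vanishes if $a$ lies in a finite $C$-definable set. After a
countable enlargement of the language, the following properties hold
(\emph{loc.\ cit.}).
\begin{itemize}
\item[(D1)] $\delta(a,b/C)=\delta(b/C)+\delta(a/C,b)$.
\item[(D2)] $\delta(a/C,b)$ depends only on the type of $(a,b)$ over $C$, that is,
on the collection of $C$-definable sets containing $(a,b)$.
\item[(D3)] Let $C\subset C'$ be countable. A nonempty $C$-definable set $X$
contains some $a$ with $\delta(a/C')=\delta(X)$. For every $a$, there is $a'$ with
the same type as $a$ over $C$ and with $\delta(a'/C')=\delta(a/C)$.
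\item[(D4)] Let $(X_b)_b$ be a $C$-definable family of sets, and let
$\alpha<\beta$. There is a $C$-definable set which contains all $b$ with
$\delta(X_b)\geq\beta$, and on which $\delta(X_b)\geq\alpha$.
\end{itemize}

A tuple $t=(t_1,\dots,t_r)$, each of whose entries lies in one of the $S_i$, is
\emph{generic over $C$} if $\delta(t/C)=r/2$. Such tuples exist by (D3). By (D1),
any subtuple is then generic over the union of $C$ and the other entries.

\begin{lemm}\label{lemm.generic}
\begin{itemize}
\item[(i)] If $t$ is generic over $C,a$, then $\delta(a/C,t)=\delta(a/C)$.
\item[(ii)] Let $t$ be generic over $C$. Its entries are algebraically independent
over the field $K_C$ of $C$-definable elements. If $g_1,\dots,g_s$ are
algebraically independent rational functions over $K_C$, then
$\delta(g_1(t),\dots,g_s(t)/C)\geq s/2$.
\end{itemize}
\end{lemm}

\begin{proof}
For (i), expand $\delta(a,t/C)$ by (D1) in two ways. For (ii), an entry algebraic
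over $K_C$ and the other entries would have dimension $0$ over them, instead of
$\half$. We can therefore complete the $g_i(t)$ by $r-s$ entries of $t$ into a
transcendence basis of $K_C(t)$ over $K_C$. This gives
$r/2\leq\delta(g_1(t),\dots,g_s(t)/C)+(r-s)/2$.
\end{proof}

\subsection{Projections of a plane}

The next statement is an analogue of Bourgain's projection theorem \cite{Bou}.

\begin{prop}\label{prop.proj}
Let $u,v\in K$, let $B\subset K$ be countable, and let $t\in S_i$ be generic over
$B,u,v$. Then
\[\delta(v/B,t,u+vt)\geq\half-\eps\quad\Longrightarrow\quad
\delta(u+vt/B,t)\geq\half+\eps.\]
\end{prop}

\begin{proof}
Put $e=\delta(v/B,t,u+vt)$ and $a=\delta(u+vt/B,t)$, so that $\delta(u,v/B)=a+e$.
Suppose that $e\geq\half-\eps$ and $a<\half+\eps$. By (D3), choose $t_0,t_1$, each
with the same type as $t$ over $B,u,v$, such that $(t,t_0,t_1)$ is generic over
$B,u,v$. Let $B'=B\cup\{t_0,t_1\}$, $x=u+vt_0$ and $y=u+vt_1$. By (D2), both
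$\delta(x/B')$ and $\delta(y/B')$ are at most $a$. The pairs $(x,y)$ and $(u,v)$
determine each other over $B'$, so $\delta(x,y/B',t)=a+e$. It follows that
$a\geq e$.

Let $\lambda(s)=(s-t_0)/(t_1-s)$. The element
\[z=x+\lambda(t)y=\frac{t_1-t_0}{t_1-t}\,(u+vt)\]
satisfies $\delta(z/B',t)\leq a$, so that $\delta(x,y/B',t,z)\geq e$. By (D3) there
is $(x',y')$, with the same type as $(x,y)$ over $B',t,z$, such that
$\delta(x',y'/B',t,x,y)\geq e$. Then $x'+\lambda(t)y'=z$, and
\[\delta(x,y,x',y'/B',t)\geq a+2e\geq\tfrac32-3\eps.\]
Choose $B'$-definable sets $X\ni x$ and $Y\ni y$ of dimension less than
$\half+\eps$. They contain $x'$ and $y'$ respectively. For
$s\in S_i\smallsetminus\{t_0,t_1\}$, let $\mathcal{E}_s\subset(X\times Y)^2$ be the
set of solutions of $x_1+\lambda(s)y_1=x_2+\lambda(s)y_2$. We have shown that
$\delta(\mathcal{E}_t)\geq\frac32-3\eps$. By (D4), $t$ lies in a $B'$-definable set
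$T\subset S_i\smallsetminus\{t_0,t_1\}$ on which
$\delta(\mathcal{E}_s)\geq\frac32-4\eps$. Moreover
$\delta(T)\geq\delta(t/B')=\half$.

We return to the finite fields, recalling that $\eta=5\eps$. For all $\nu$ in some
member of the ultrafilter, we have $|X_\nu|,|Y_\nu|\leq Q_\nu^{1/2+\eta}$,
$|T_\nu|\geq Q_\nu^{1/2-\eta}$, and
\[\min_{s\in T_\nu}\En\big(X_\nu,\lambda_\nu(s)Y_\nu\big)>Q_\nu^{3/2-\eta}.\]
For the last inequality, note that a sequence of minimising $s$ defines an element
of $T$. Now $\lambda_\nu\in\PGL_2(F_\nu)$ and $T_\nu\subset S_{i,\nu}$. By
admissibility, the set $\Lambda=\lambda_\nu(T_\nu)\subset F_\nu^\times$ meets every
dilate of a proper subfield in at most $Q_\nu^{3/7}$ points. This contradicts
Proposition \ref{prop.energy}.
\end{proof}

\section{Zeros of polynomials on products of admissible sets}\label{sec.zeros}

We keep the notation of \S\ref{subsec.coarse}. Each variable is attached to one of
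the sets $S_i$, and the values that we give to it are always taken in that set. A
polynomial over $K$ is \emph{zero-free} if it does not vanish at any such choice of
values. This property is preserved when some of the variables are specialised.

\subsection{Dimension along a space of polynomials}

We identify a polynomial with the tuple of its coefficients. Let $W$ be a
$K$-vector space spanned by finitely many $C$-definable polynomials. For a
polynomial $\sigma$, we denote by $[\sigma]_W$ the unique element of $\sigma+W$ in
which no leading monomial of an element of $W$ occurs, for a fixed monomial order.
It is definable over $C,\sigma$. We put
\[\delta_C(\sigma;W)=\delta\big(\sigma/C,[\sigma]_W\big),\]
and we write $\delta_C(\sigma;w)$ if $W=Kw$. Informally, $\sigma$ is a typical
member of a family of polynomials, and $\delta_C(\sigma;W)$ is the exponent of the
number of members congruent to $\sigma$ modulo $W$.

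\begin{prop}\label{prop.slice}
Let $\sigma,w\in K[z_1,\dots,z_r]$, where $w$ is nonzero and $C$-definable. Let $t$
be a value of $z_r$ which is generic over $C,\sigma$, and denote by $\sigma',w'$
the polynomials obtained by setting $z_r=t$. Then $w'\neq0$ and
\[\delta_{C,t}\big(\sigma;(z_r-t)w\big)\geq\half-\eps
\quad\Longrightarrow\quad\delta_{C,t}(\sigma';w')\geq\half+\eps.\]
\end{prop}

\begin{proof}
We have $w'\neq0$ because $t$ is transcendental over $K_C$. Let $U=Kw+Kz_rw$ and
$\sigma_0=[\sigma]_U$. Write $\sigma=\sigma_0+(u+vz_r)w$, and let $B$ consist of
$C$ and the coefficients of $\sigma_0$. Then $t$ is generic over $B,u,v$. Over
$C,t$, the class of $\sigma$ modulo $(z_r-t)w$ and the pair $(\sigma_0,u+vt)$
determine each other. Hence
\[\delta_{C,t}\big(\sigma;(z_r-t)w\big)=\delta(v/B,t,u+vt).\]
On the other hand $\sigma'=\sigma_0'+(u+vt)w'$, so $[\sigma']_{Kw'}$ is definable
over $B,t$. Therefore
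\[\delta_{C,t}(\sigma';w')\geq\delta(\sigma'/B,t)=\delta(u+vt/B,t),\]
and Proposition \ref{prop.proj} applies.
\end{proof}

The opposite inequality comes from the standard second moment bound for incidences
between points and hyperplanes. A bound of this kind is also the last step of
\cite[\S4]{ST}.

\begin{prop}\label{prop.upper}
Let $W$ be spanned by $C$-definable polynomials $w_0,\dots,w_r$ such that
$w_1/w_0,\dots,w_r/w_0$ are algebraically independent over $K$. If $\sigma$ is
zero-free, then $\delta_C(\sigma;W)\leq r/2+2$.
\end{prop}

\begin{proof}
Let $\sigma_0=[\sigma]_W$, and let $Z$ be the set of $c\in K^{r+1}$ such that
$\sigma_0+\sum c_lw_l$ is zero-free. It is definable over $C,\sigma_0$, so
$\delta_C(\sigma;W)\leq\delta(Z)$. Let $G$ be the set of values of
$(w_1/w_0,\dots,w_r/w_0)$ on the product of the sets attached to the variables. By
Lemma \ref{lemm.generic}(ii), $\delta(G)\geq r/2$.

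We now work in $F_\nu$, and choose in this product one preimage $y$ of each element
of $G_\nu$. The vectors $(w_0(y),\dots,w_r(y))$ are pairwise linearly independent.
If $c$ is uniformly distributed in $F_\nu^{r+1}$, the values of
$\sigma_0+\sum c_lw_l$ at the chosen points are thus uniform and pairwise
independent. The number of these which vanish has mean $|G_\nu|/Q_\nu$, and its
variance is at most its mean. Chebyshev's inequality gives
$|Z_\nu|\leq Q_\nu^{r+2}/|G_\nu|$, whence $\delta(Z)\leq r/2+2$.
\end{proof}

\subsection{Polynomials of given total degree}

Recall the constant $m$ from \eqref{eq.const}. For $J\subset\{1,\dots,k\}$, we
write $z_J=\prod_{l\in J}z_l$.

\begin{theo}\label{theo.degree}
For every $D\geq3$, there is an integer $k=k(D)$ with the following property. Let
$f$ be a polynomial of degree $D$ over $\F_q$, in $n$ variables divided into three
groups $y=(y_1,\dots,y_m)$, $z=(z_1,\dots,z_k)$ and $x$. View $f$ as a polynomial
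in $y,z$ with coefficients in $\F_q[x]$. Assume that the coefficients of the
monomials $y_iz_J$, for $1\leq i\leq m$ and $|J|=D-2$, are algebraically
independent.

Then, for all admissible sequences $S_{1,\nu},\dots,S_{n,\nu}\subset F_\nu$, the
polynomial $f$ has a zero on $S_{1,\nu}\times\dots\times S_{n,\nu}$ for all large
$\nu$.
\end{theo}

\begin{proof}
If not, we pass to a subsequence along which there is no zero, so that $f$ is
zero-free over $K$. Put $M=\binom{k}{D-2}$. In this proof, implied constants depend
only on $D$ and $m$. Since $k^{D-3}=o(M)$, the error terms are negligible when $k$
is large in terms of $D$.

Give $x$ a generic value $\xi$, and write
\[\sigma(y,z)=f(y,z,\xi)=g_0(z)+\sum_{i=1}^m y_i\,g_i(z)+h(y,z),\]
where all the monomials of $h$ have degree at least $2$ in $y$. The coefficients of
the monomials of degree $D$ in $\sigma$ belong to $\F_q$. Let $C_i$ be the tuple of
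coefficients of $h,g_1,\dots,g_i$.

\smallskip
\emph{Step 1: many of the $g_i$ have large dimension.}
A monomial of $h$ of degree less than $D$ has degree at most $D-3$ in $z$. Hence
$\delta(C_0)=O(k^{D-3})$. By the hypothesis and Lemma \ref{lemm.generic}(ii), we
have $\delta(g_1,\dots,g_m)\geq mM/2$. It follows that
\[\sum_{i=1}^m\delta(g_i/C_{i-1})\geq\frac{mM}{2}-O(k^{D-3}).\]
Each term is at most $M+O(k^{D-3})$, the number of monomials in $z$ of degree at
most $D-2$. Let $I$ be the set of $i$ such that
$\delta(g_i/C_{i-1})\geq\frac{1-\eps}{2}M$. After dividing by $M$, we find
\[|I|+\frac{1-\eps}{2}(m-|I|)\geq\frac m2-O(1/k).\]
For $k$ large, this gives $|I|\geq\eps m/2$.

\smallskip
\emph{Step 2: specialising $z$.}
Let $t=(t_1,\dots,t_k)$ be a value of $z$ which is generic over $\xi$. We claim
that
\begin{equation}\label{eq.gain}
\delta\big(g_i(t)/C_{i-1},t\big)\geq\half+\eps\qquad\text{for all }i\in I.
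\end{equation}
Expand $g_i$ in monomials in the $z_l-t_l$. The coefficients in degree $D-1$ lie in
$\F_q$. For $|J|=D-2$, let $b_J$ be the coefficient of
$\pi_J=\prod_{l\in J}(z_l-t_l)$. Let $b$ be the tuple of all the other coefficients
in degrees at most $D-2$; it has length $O(k^{D-3})$. By (D1) and Lemma
\ref{lemm.generic}(i),
\[\sum_{|J|=D-2}\delta(b_J/C_{i-1},t,b)\geq\delta(g_i/C_{i-1},t,b)
\geq\frac{1-\eps}{2}M-O(k^{D-3}).\]
For $k$ large, some $J$ thus satisfies $\delta(b_J/C_{i-1},t,b)\geq\half-\eps$. Let
$g_{i,J}$ be obtained from $g_i$ by setting $z_l=t_l$ for all $l\notin J$. The
polynomial $g_{i,J}-b_J\pi_J$ is definable over $t,b$. Consequently
\[\delta_{C_{i-1},t}(g_{i,J};\pi_J)\geq\half-\eps.\]
We apply Proposition \ref{prop.slice} to the variables $z_l$, $l\in J$, one after
the other. At the step indexed by $l$, we take for $C$ the union of $C_{i-1}$ and
the $t_{l'}$ with $l'\neq l$. The current polynomial is definable over $\xi$ and
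these $t_{l'}$, so $t_l$ is generic over it and $C$, as required. There are
$D-2\geq1$ steps, and the last one yields \eqref{eq.gain}.

\smallskip
\emph{Step 3: conclusion.}
Give the variables $y_l$, $l\notin I$, values $t'$ generic over $\xi,t$, and set
$z=t$. Then $\sigma$ becomes a zero-free polynomial $\tau$ in $(y_i)_{i\in I}$. Let
$C$ consist of $C_0,t,t'$, and let $W$ be spanned by $1$ and the $y_i$, $i\in I$.
The polynomial $[\tau]_W$ is the part of $\tau$ of degree at least $2$, and is
$C$-definable. The coefficient of $y_i$ in $\tau$ differs from $g_i(t)$ by a
$C$-definable element. Using Lemma \ref{lemm.generic}(i), (D1) and \eqref{eq.gain},
we obtain
\[\delta_C(\tau;W)\geq\delta\big((g_i(t))_{i\in I}/C_0,t\big)
\geq\sum_{i\in I}\delta\big(g_i(t)/C_{i-1},t\big)\geq|I|\left(\half+\eps\right).\]
Proposition \ref{prop.upper} then implies $\eps|I|\leq2$. But
$\eps|I|\geq\eps^2m/2\geq5/2$, a contradiction.
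\end{proof}

\begin{rema}\label{rema.quadrics}
No result of this kind holds for $D\leq2$. Let $r$ run through the large primes,
write $\F_{p^r}=\F_p(\vartheta)$, and let $S_i$ be the set of values at $\vartheta$
of the monic polynomials over $\F_p$ of degree $e_i=\lfloor r/2\rfloor-3^i$. These
sequences are admissible. If the $i$-th variable is given the weight $e_i$, the
monomials of degree at most $2$ have distinct weights, all less than $r$. Hence no
nonzero polynomial over $\F_p$ of degree at most $2$ has a zero on
$S_1\times\dots\times S_n$. To treat hyperplanes and quadrics, one would need more
information on isogeny classes than Theorem \ref{itheo.classes} provides.
\end{rema}

\subsection{Polynomials of given multidegree}

In the preceding proof, the terms of degree at least $2$ in $y$ had few
coefficients. This is no longer true when the degree is bounded separately in each
variable. In that case we find a single direction of large dimension with many
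linear factors, and we obtain further directions by moving these factors.

\begin{theo}\label{theo.multi}
For every $d\geq1$, there is an integer $k=k'(d)$ with the following property. Let
$1\leq d_1,\dots,d_k\leq d$ and $\Omega=\prod_{l=1}^k\{0,\dots,d_l\}$. Let
\[f=\sum_{\omega\in\Omega}c_\omega(x)\,z_1^{\omega_1}\cdots z_k^{\omega_k}\]
be a polynomial over $\F_q$ in $n$ variables $(z,x)$, whose coefficients
$c_\omega\in\F_q[x]$ are algebraically independent. Then the conclusion of Theorem
\ref{theo.degree} holds for $f$.
\end{theo}

\begin{proof}
Call $\omega\in\Omega$ \emph{high} if $\omega_l=d_l$ for at least $m+1$ indices
$l$. For a uniformly random $\omega$, the events $\omega_l=d_l$ are independent and
have probability at least $1/(d+1)$. We can therefore choose $k$, in terms of $d$
only, so that all but at most $\eps|\Omega|$ elements of $\Omega$ are high. As
before, we assume that $f$ is zero-free over $K$ and give $x$ a generic value
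$\xi$. By Lemma \ref{lemm.generic}(ii), the polynomial $\sigma=f(z,\xi)$ has
$\delta(\sigma)\geq|\Omega|/2$.

\smallskip
\emph{Step 1: one direction.}
For each $l$, choose values $t_{l,0},\dots,t_{l,d_l}$ of $z_l$, in such a way that
the whole tuple $t$ is generic over $\xi$. Expand $\sigma$ in the Newton basis:
\[\sigma=\sum_{\omega\in\Omega}b_\omega\pi_\omega,\qquad
\pi_\omega=\prod_{l=1}^k\ \prod_{a<\omega_l}(z_l-t_{l,a}).\]
Let $b_{<\omega}$ be the tuple of the $b_{\omega'}$ with $\omega'\neq\omega$ and
$\omega'_l\leq\omega_l$ for all $l$. We apply (D1) along a total order refining the
product order on $\Omega$, and get
\[\sum_{\omega\in\Omega}\delta(b_\omega/t,b_{<\omega})\geq\delta(\sigma/t)
=\delta(\sigma)\geq|\Omega|/2.\]
Each term is at most $1$, so some high $\omega$ satisfies
$\delta(b_\omega/t,b_{<\omega})\geq\half-\eps$. After renumbering, we may assume
that $\omega_l=d_l$ for $1\leq l\leq m+1$. For these $l$, put $s_l=t_{l,d_l-1}$,
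and let $C$ consist of all the other entries of $t$.

Let $\tau\in K[z_1,\dots,z_{m+1}]$ be obtained from $\sigma$ by setting
$z_l=t_{l,\omega_l}$ for $l>m+1$. It is zero-free and definable over $C,\xi$, so
$s=(s_1,\dots,s_{m+1})$ is generic over $C,\tau$. This specialisation kills
$\pi_{\omega'}$ unless $\omega'_l\leq\omega_l$ for all $l$. It sends $\pi_\omega$
to $\pi=\rho\prod_{l=1}^{m+1}(z_l-s_l)$, where $\rho$ is a nonzero $C$-definable
polynomial. Thus $\tau-b_\omega\pi$ is definable over $t,b_{<\omega}$, and
$\delta_{C,s}(\tau;\pi)\geq\half-\eps$.

Now set $z_{m+1}=s_{m+1}$. Let $\tau',\rho'$ be the images of $\tau,\rho$, and let
$C'=C\cup\{s_{m+1}\}$. Proposition \ref{prop.slice} gives
\begin{equation}\label{eq.one}
\delta_{C',s_1,\dots,s_m}(\tau';w_0)\geq\half+\eps,
\qquad\text{where }w_0=\rho'\prod_{l=1}^m(z_l-s_l).
\end{equation}

\smallskip
\emph{Step 2: many directions.}
Using (D3), choose $s'_1,\dots,s'_m$ successively, so that $s'_l$ has the same type
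as $s_l$ over $C',\tau',(s_i)_{i\neq l}$, and so that
$(s_1,\dots,s_m,s'_1,\dots,s'_m)$ is generic over $C',\tau'$. Let $C''$ be the
union of $C'$ and this tuple, and put
\[w_l=w_0\cdot\frac{z_l-s'_l}{z_l-s_l}\qquad(1\leq l\leq m).\]
By (D2), inequality \eqref{eq.one} remains true if $s_l$ is replaced by $s'_l$ and
$w_0$ by $w_l$. By Lemma \ref{lemm.generic}(i), its left-hand side does not change
when the remaining elements of $C''$ are added to the parameters. Hence
$\delta_{C''}(\tau';w_l)\geq\half+\eps$ for $0\leq l\leq m$.

\smallskip
\emph{Step 3: conclusion.}
The ratios $w_l/w_0$ are nonconstant functions of distinct variables. They are thus
algebraically independent, and $w_0,\dots,w_m$ form a basis of their span $W$.
Write $\tau'=[\tau']_W+\sum_l u_lw_l$. Over $C''$, the class of $\tau'$ modulo
$w_l$ and the tuple $([\tau']_W,(u_i)_{i\neq l})$ determine each other. By (D1),
\[\delta_{C''}(\tau';W)\geq
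\sum_{l=0}^m\delta\big(u_l/C'',[\tau']_W,(u_i)_{i\neq l}\big)
=\sum_{l=0}^m\delta_{C''}(\tau';w_l)\geq(m+1)\left(\half+\eps\right).\]
Since $\tau'$ is zero-free and $\eps m>2$, this contradicts Proposition
\ref{prop.upper}.
\end{proof}

\section{Application to isogeny classes}\label{sec.appli}

\begin{theo}\label{theo.main}
Let $f\in\Fbar[j_1,\dots,j_n]$ satisfy the hypotheses of Theorem \ref{theo.degree}
or of Theorem \ref{theo.multi}, for some naming of the variables. Then the
hypersurface $f=0$ contains infinitely many points of every ordinary isogeny class.
\end{theo}

\begin{proof}
Let $E_1,\dots,E_n$ be ordinary, and let $\F_q$ be a field of definition for $f$
and the $E_i$. By Theorem \ref{theo.classes}, the sets $T_r(E_i)$ are admissible
along an infinite sequence of $r$. By Theorem \ref{theo.degree} or
\ref{theo.multi}, $f$ has a zero on $T_r(E_1)\times\dots\times T_r(E_n)$ for all
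large $r$ in this sequence. These zeros belong to the isogeny class of
$(E_1,\dots,E_n)$. The endomorphism ring attached to the first coordinate has class
number $|T_r(E_1)|$, which tends to infinity. So infinitely many of the zeros are
distinct.
\end{proof}

It remains to check that the hypotheses hold on dense open sets.

\begin{proof}[Proof of Theorem \ref{itheo.degree}]
Let $k=k(D)$ and $n_0(D)=m+k+m\binom{k}{D-2}$. Divide the variables as in Theorem
\ref{theo.degree}. The coefficient of $y_iz_J$ in $f$ has degree at most $1$ in
$x$, and its linear part depends only on the leading form of $f$. Let $\mathcal{U}$
be the set of forms for which these $m\binom{k}{D-2}$ linear parts are linearly
independent. This set is open. It is nonempty, as it contains
\[\sum_{i=1}^m\ \sum_{|J|=D-2}y_i\,z_J\,x_{i,J},\]
where the $x_{i,J}$ are distinct variables from the group $x$. If the leading form
of $f$ lies in $\mathcal{U}$, the coefficients of the $y_iz_J$ are algebraically
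independent, and Theorem \ref{theo.main} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{itheo.multi}]
Let $k=k'(d)$ and $n_1(d)=k+(d+1)^k$. Sections of $\mathcal{O}(d_1,\dots,d_n)$ are
polynomials of degree at most $d_i$ in $j_i$. Call $z$ the first $k$ variables and
$x$ the others, and write $f=\sum c_\omega(x)z^\omega$ as in Theorem
\ref{theo.multi}. Choose distinct variables $x_\omega$, $\omega\in\Omega$, in the
group $x$. The condition that the polynomial
$\det(\partial c_\omega/\partial x_{\omega'})$ be nonzero is open, and it holds for
$f=\sum x_\omega z^\omega$. It implies that the $c_\omega$ are algebraically
independent, and Theorem \ref{theo.main} applies again.
\end{proof}

\end{document}
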